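\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand\phi{\varphi}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\ep{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\calb{\mathcal{B}}
\newcommand\calf{\mathcal{F}}
\newcommand\calg{\mathcal{G}}
\newcommand\cali{\mathcal{I}}
\newcommand\call{\mathcal{L}}
\newcommand\calo{\mathcal{O}}
\newcommand\calr{\mathcal{R}}
\newcommand\calt{\mathcal{T}}
\newcommand\calz{\mathcal{Z}}
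\newcommand\ee{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Pic}{Pic}

\title[Syzygies of general abelian varieties of type $(1,\dots,1,d)$]{The optimal growth rate for syzygies of general polarized abelian varieties of type $(1,\dots,1,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for each $p$ there is a constant $C_p$ such that property $(N_p)$ holds for a general $g$-dimensional polarized abelian variety of type $(1,\dots,1,d)$ whenever $d\geq C_p\,2^g$. A theorem of A.~Ito requires $d$ of order $(p+2)^g$. More generally, the Koszul cohomology group $K_{p,q}$ vanishes for $q\geq2$ and $d\geq C_{p,q}\,(q/(q-1))^g$. Both bounds are optimal up to the constant factors.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\C$.

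Let $(X,L)$ be a polarized abelian variety of dimension $g$ and type $(1,\dots,1,d)$, so that $h^0(L)=d$. We ask how large $d$ has to be for $L$ to satisfy property $(N_p)$ when $(X,L)$ is general. Recall that $(N_p)$ means that the Koszul cohomology groups $K_{i,q}(X;L)$ vanish for $i\leq p$ and $q\geq2$. Thus $(N_0)$ is projective normality, and $(N_1)$ asks in addition that quadrics generate the ideal of $X$.

Debarre, Hulek and Spandaw \cite{DHS} show that a general such $L$ is basepoint free exactly when $d\geq g+1$. For syzygies, Ito proves the following theorem, which improves on the bounds in \cite{LPP}, \cite{Ji}.

\begin{thm}[{\cite[Theorem 1.3]{It1}}]\label{thm_Ito}
A general polarized abelian variety $(X,L)$ of dimension $g$ and type $(1,\dots,1,d)$ satisfies $(N_p)$ if $d\geq\sum_{i=0}^g(p+2)^i$.
\end{thm}

For $p=0$ the bound is $2^{g+1}-1$, and it is sharp. Our main result is that the base $p+2$ can be replaced by $2$ for every $p$.

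\begin{thm}\label{thm_Np}
For each $p\geq0$ there is a constant $C_p$ for which the following hold. Let $(X,L)$ be a polarized abelian variety of dimension $g$ and type $(1,\dots,1,d)$.
\begin{enumerate}
\item If $d\geq C_p\,2^g$ and $(X,L)$ is general, then $L$ satisfies $(N_p)$.
\item If $\ep>0$, $d\leq(p+2-\ep)2^g$ and $g$ is large in terms of $p$ and $\ep$, then $L$ does not satisfy $(N_p)$.
\end{enumerate}
\end{thm}

We also determine the order of growth for each of the later rows of the Betti table.

\begin{thm}\label{thm_Kpq}
For each $p\geq0$ and $q\geq2$ there is a constant $C_{p,q}$ for which the following hold. Let $(X,L)$ be as above and set $\kappa=q/(q-1)$.
\begin{enumerate}
\item If $d\geq C_{p,q}\,\kappa^g$ and $(X,L)$ is general, then $K_{i,j}(X;L)=0$ for all $i\leq p$ and $j\geq q$.
\item If $\ep>0$, $\ep\kappa^g\leq d\leq(p+1-\ep)\kappa^g$ and $g$ is large in terms of $p,q,\ep$, then $K_{p,q}(X;L)\neq0$.
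\end{enumerate}
\end{thm}

Part (2) of each theorem is a dimension count. Our constants are large, and we do not determine their best values; see Remark \ref{rem_final}.

Theorem \ref{thm_Ito} is proved by estimating the basepoint-freeness threshold $\beta(l)$ of Jiang and Pareschi \cite{JP}, where $l$ is the class of $L$, and applying Caucci's theorem \cite{Ca} that $\beta(l)<1/(p+2)$ implies $(N_p)$. Since $\beta(l)\geq d^{-1/g}$ by \cite[Lemma 3.4]{It2}, this criterion never applies when $d\leq(p+2)^g$. We work instead directly with tensor powers of the kernel $M_L$ of the evaluation map $H^0(L)\otimes\calo_X\to L$. Part (1) of each theorem follows from the next result.

\begin{thm}\label{thm_main}
For all integers $k,b\geq1$ there is a constant $C$ with the following property. If $d\geq C(1+1/b)^g$ and $(X,L)$ is general of dimension $g$ and type $(1,\dots,1,d)$, then $L$ is basepoint free and
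\[
H^i(X,M_L^{\otimes k}\otimes L^b\otimes P)=0\qquad\text{for all } i>0,\ P\in\Pic^0(X).
\]
\end{thm}

Let us outline the proof. As in \cite{Gr}, \cite{LPP}, the statement is translated into a vanishing theorem for an ideal sheaf on a power of $X$. We consider more generally unions of subvarieties of $X^k$ obtained by fixing some of the $k$ coordinates. Letting one period of $X$ tend to infinity, we reduce the vanishing for such a union to the vanishing for larger unions in $X'^k$, where $\dim X'=g-1$. After $g-1$ steps we reach a power of an elliptic curve. There it suffices that $d$ exceed a constant times the number of points involved.

Hence we have to control the growth of the unions. Take $b=1$. At each step the number of conditions on one coordinate doubles, which accounts for the factor $2^g$. Each step also creates new conditions on several coordinates at once, and the difficulty is to prevent these from piling up. The point is that a condition on two coordinates usually gives rise to three conditions at the next step, not four. So the older conditions become sparse. An interpolation lemma for sparse sets allows us to compress them at regular intervals.

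Degenerating theta functions of type $(1,\dots,1,d)$ to those of an elliptic curve is an idea of \cite{DHS}. We describe the limit by a variant of the standard monomials of Gr\"obner theory. The interpolation lemma combines an argument on plane point sets in the style of Ellia and Peskine \cite{EP} with the comparison of a curve and its translates used in zero estimates \cite{Ph}.

Section \ref{sec_prelim} fixes notation. Sections \ref{sec_standard} and \ref{sec_sparse} deal with Laurent polynomials only. The degeneration is carried out in Section \ref{sec_degeneration}, and the growth is estimated in Section \ref{sec_growth}. The theorems above are proved in Section \ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Koszul cohomology and generic vanishing}
Put $V=H^0(L)$. The group $K_{p,q}(X;L)$ is the middle cohomology of
\begin{equation}\label{eq_Koszul}
\textstyle\bigwedge^{p+1}V\otimes H^0(L^{q-1})\to\bigwedge^pV\otimes H^0(L^q)\to\bigwedge^{p-1}V\otimes H^0(L^{q+1}).
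\end{equation}
For basepoint free $L$, it vanishes if $H^1(\bigwedge^{p+1}M_L\otimes L^{q-1})=0$ (see \cite[Section 1]{EL}).

We write $\mu_N$ for multiplication by $N$ on an abelian variety $Y$. A coherent sheaf $\calf$ on $Y$ is \emph{IT(0)} (resp.\ \emph{GV}) if for each $i>0$ the locus $\{P\in\Pic^0(Y)\mid H^i(\calf\otimes P)\neq0\}$ is empty (resp.\ has codimension at least $i$). For a rational class $\xi$, the $\Q$-twisted sheaf $\calf\langle\xi\rangle$ is IT(0) or GV if $\mu_N^*\calf\otimes\call$ is, where $N$ is sufficiently divisible and $\call$ has class $N^2\xi$. We use the following fact.

\begin{thm}[{\cite[Theorem 5.2]{JP}}]\label{thm_JP}
Let $\xi$ be an ample rational class and let $x<x'$ be rational numbers. If $\calf\langle x\xi\rangle$ is GV, then $\calf\langle x'\xi\rangle$ is IT(0).
\end{thm}

For a symmetric $k\times k$ matrix $G$ we put $G[m]={}^tmGm$. For $J\subset[k]=\{1,\dots,k\}$, the corresponding principal submatrix is $G_J$, and $J^c=[k]\setminus J$. If $G$ is rational, $G\otimes l$ denotes the rational class on $X^k$ whose Hermitian form is the tensor product of $G$ with the Hermitian form of $l$. It is ample if $G$ is positive definite, and $\chi(G\otimes l)=(\det G)^gd^k$.

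Given integers $k,b\geq1$, let $\mathbb{E}$ be the $k\times k$ matrix with all entries $1$, and set
\[
\kappa=1+\frac1b,\qquad A=A_{k,b}=\mathrm{Id}-\frac1{k+b}\mathbb{E},\qquad B=A^{-1}=\mathrm{Id}+\frac1b\mathbb{E}.
\]
The smallest eigenvalue of $A$ is $b/(k+b)$, and $A_{J^c}=A_{k-|J|,\,b+|J|}$.

\subsection{Configurations}
A \emph{face} on a set $\Gamma$ is a map $\sigma:J\to\Gamma$ with $J\subset[k]$. We call $J$ its \emph{support} and $|J|$ its \emph{order}. A \emph{configuration} $\calz$ on $\Gamma$ is a finite set of faces of positive order, none of which is a restriction of another. A face is \emph{forbidden} if it extends a member of $\calz$, and \emph{free} otherwise.

The \emph{vertex sets} of $\calz$ are the sets $S_j$ of values taken at $j\in[k]$ by members of $\calz$. The \emph{width} of $\calz$ is $\max_j|S_j|$. A face $\sigma$ with support $J$ is \emph{admissible} if $\sigma(j)\in S_j$ for all $j\in J$. We put
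\[
c_\calz(\sigma)=\sum_{I\subset J,\ \sigma|_I\text{ free}}(-1)^{|J\setminus I|}.
\]
This number is zero unless $\sigma$ is admissible.

Suppose that the vertex sets are embedded in a smooth quasi-projective variety $X$. For an admissible face $\sigma$ with support $J$, let $X_\sigma\simeq X^{J^c}$ be the subvariety of $X^k$ given by $y_j=\sigma(j)$ for $j\in J$. Let $\calg_\sigma$ be the sheaf $\boxtimes_{j\notin J}\cali_{S_j}$ on $X_\sigma$. The \emph{arrangement} of $\calz$ is the reduced subscheme $Z=\bigcup_{\sigma\in\calz}X_\sigma$.

\begin{lem}\label{lem_filtration}
The sheaf $\cali_Z$ (resp.\ $\calo_Z$) has a filtration whose quotients are the $\calg_\sigma$ for the free (resp.\ forbidden) admissible faces $\sigma$. In the Grothendieck group, $[\cali_Z]=\sum_\sigma c_\calz(\sigma)[\calo_{X_\sigma}]$.
\end{lem}

\begin{proof}
Let $U\subset X$ be an affine open set containing all $S_j$. Such sets $U^k$ cover $X^k$. Write $\calo(U)=\cali_{S_j}(U)\oplus\bigoplus_{\nu\in S_j}\C f_{j,\nu}$, where $f_{j,\nu}|_{S_j}$ is the characteristic function of $\nu$. Then
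\begin{equation}\label{eq_W}
\calo(U^k)=\bigoplus_{\sigma\text{ admissible}}W_\sigma,\qquad W_\sigma=\bigotimes_{j\in J}\C f_{j,\sigma(j)}\otimes\bigotimes_{j\notin J}\cali_{S_j}(U).
\end{equation}
The ideal of $X_\sigma$ is the sum of those $W_{\sigma'}$ for which $\sigma'$ does not extend $\sigma$.

Enumerate the admissible faces as $\sigma_1,\sigma_2,\dots$, listing the forbidden ones first and each face after its proper extensions. Then $Z_i=X_{\sigma_1}\cup\dots\cup X_{\sigma_i}$ has ideal $\bigoplus_{i'>i}W_{\sigma_{i'}}$. So restriction to $X_{\sigma_i}$ identifies $\cali_{Z_{i-1}}/\cali_{Z_i}$ with $\calg_{\sigma_i}$. This gives both filtrations. The last formula follows by expanding $[\cali_{S_j}]=[\calo_X]-\sum_{\nu\in S_j}[\calo_\nu]$.
\end{proof}

\section{Standard points for configurations on $\C^*$}\label{sec_standard}

In this section $\calt$ is a configuration on $\C^*$ of width at most $s$, where $s\geq1$. We write $|\cdot|$ for the Euclidean norm and $\|m\|=B[m]^{1/2}$. Thus $|m|\leq\|m\|\leq\sqrt2\,|m|_1$. For $\gamma,m\in\R^J\subset\R^k$, put
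\[
e_\gamma(m)=m\cdot\gamma+\tfrac12B[m].
\]
Let $\mathfrak a_J\subset\C[w_j^{\pm1}\mid j\in J]$ be the ideal of all forbidden faces with support $J$, regarded as points of $(\C^*)^J$.

\begin{defn}
A point $\gamma\in\R^J$ is \emph{reducible} for $\calt$ if some $f\in\mathfrak a_J$ has constant term $1$ and $e_\gamma(m)<0$ for all its other exponents $m$. Such an $f$ is a \emph{witness} for $\gamma$. Otherwise $\gamma$ is \emph{standard}. A standard point is \emph{minimal} if its restrictions $\gamma_I$ are reducible for all $I\subsetneq J$.
\end{defn}

The point of $\R^\emptyset$ is reducible. If $f$ is a witness for $\gamma$, then the sum of the terms of $f$ with exponent in $\Z^I$ is a witness for $\gamma_I$. Hence
\[
\Sigma(\gamma)=\{I\subset J\mid\gamma_I\text{ is reducible}\}
\]
is a simplicial complex. We put $c^*_\calt(\gamma)=\sum_{I\in\Sigma(\gamma)}(-1)^{|J\setminus I|}$.

\begin{ex}\label{ex_standard}
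(1) Let $J=\{j\}$, and let $S\subset\C^*$ be the set of members of $\calt$ with support $J$. If $|\gamma|>\kappa|S|/2$, then $\prod_{a\in S}(1-(w_j/a)^{-\operatorname{sgn}\gamma})$ is a witness. So standard points satisfy $|\gamma|\leq\kappa|S|/2$.

(2) Suppose that $\mathfrak a_J$ is the ideal of the point $(1,\dots,1)$. If $e_\gamma(m)<0$ for some $m\in\Z^J$, then $1-w^m$ is a witness. So standard points satisfy $|\gamma_j|\leq\kappa/2$ and $|\gamma_j-\gamma_{j'}|\leq1$ for $j,j'\in J$.
\end{ex}

Set $R=4^kk$.

\begin{lem}\label{lem_radius}
Let $\gamma\in\R^J$ satisfy $|\gamma|_\infty>Rs$, and assume that $\gamma_I$ is reducible for all $I\subsetneq J$. Then $\gamma$ has a witness whose exponents $m$ satisfy $\|m\|\leq Rs$. In particular, minimal standard points satisfy $|\gamma|_\infty\leq Rs$.
\end{lem}

\begin{proof}
Number the coordinates so that $|\gamma_1|\leq|\gamma_2|\leq\cdots$. Let $i\geq0$ be the smallest integer with $|\gamma_{i+1}|>4^iks$, and put $I=\{1,\dots,i\}$. Then $|\gamma_I|\leq(4^i-1)ks/3$. Take a witness $f$ for $\gamma_I$. Its exponents $m$ satisfy $e_\gamma(m)\leq0$, and hence $\|m\|\leq2|\gamma_I|$. The product
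\[
f\cdot\prod_{j\in J\setminus I}\ \prod_{a\in S_j}\bigl(1-(w_j/a)^{-\operatorname{sgn}\gamma_j}\bigr)
\]
lies in $\mathfrak a_J$. A nonzero exponent $m'$ of the second factor satisfies $|m'|_1\leq ks$ and $m'\cdot\gamma<-4^iks\,|m'|_1$. Therefore
\[
e_\gamma(m+m')\leq m'\cdot\gamma+\|m\|\,\|m'\|+\tfrac12\|m'\|^2<|m'|_1\bigl(-4^iks+3|\gamma_I|+ks\bigr)\leq0.
\]
So the product is a witness. Finally $\|m+m'\|\leq2|\gamma_I|+\sqrt2\,ks\leq Rs$, since $i<k$.
\end{proof}

We call $\gamma$ \emph{generic} if $1$ and the coordinates of $\gamma$ are linearly independent over $\Q$. The next lemma will show that our degeneration preserves Euler characteristics.

\begin{lem}\label{lem_count}
If $\gamma\in\R^J$ is generic, then
\[
\sum_{m\in\Z^J}c^*_\calt(\gamma+B_Jm)=\sum_{\sigma\in(\C^*)^J}c_\calt(\sigma),
\]
and both sums are finite.
\end{lem}

\begin{proof}
For $I\subset J$, let $\mathfrak b_I$ be the extension of $\mathfrak a_I$ to $\C[w_j^{\pm1}\mid j\in J]$. The inclusions $\mathfrak b_I\subset\mathfrak b_{I\setminus\{j\}}$, with the simplicial signs, make $\mathcal K=\bigoplus_{I\subset J}\mathfrak b_I$ a complex, with $\mathfrak b_I$ in degree $|J\setminus I|$. We compute its Euler characteristic in two ways.

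The function $e_\gamma$ is injective on $\Z^J$ and has finite sublevel sets. We use it to order the monomials and to filter $\mathcal K$. We have
\[
e_{\gamma+B_Jm}(m')=e_\gamma(m+m')-e_\gamma(m).
\]
Hence $w^m$ is the largest monomial of an element of $\mathfrak b_I$ if and only if $I\in\Sigma(\gamma+B_Jm)$. Indeed, in one direction we multiply a witness by $w^m$. In the other we divide by the largest term and keep the terms with exponent in $\Z^I$.

So the graded piece of $\mathcal K$ at $m$ is the augmented chain complex of $\Sigma(\gamma+B_Jm)$. If the $j$-th coordinate of $\gamma+B_Jm$ has absolute value greater than $Rs$, then $j$ lies in no minimal non-face by Lemma \ref{lem_radius}, and this simplicial complex is a cone. Thus almost all graded pieces are exact. It follows that $\mathcal K$ has finite-dimensional cohomology, with Euler characteristic equal to the left-hand side.

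Now apply \eqref{eq_W} to $(\C^*)^J$. The complex $\mathcal K$ splits into summands indexed by the admissible faces $\sigma$ with support $J'\subset J$. The summand for $\sigma$ is $W_\sigma$ tensored with the augmented chain complex of $\{I\subset J\mid\sigma|_{I\cap J'}\text{ is free}\}$. This is a cone if $J'\neq J$, while $\dim W_\sigma=1$ if $J'=J$. We obtain the right-hand side.
\end{proof}

On $\R^2$ we use $\|\cdot\|$, defined by the $2\times2$ matrix $B_2=\mathrm{Id}+\frac1b\mathbb{E}$, and the dual norm
\begin{equation}\label{eq_dual}
|v|_*^2=B_2^{-1}[v]=\frac{b(v_1^2+v_2^2)+(v_1-v_2)^2}{b+2}.
\end{equation}
We have $|v|_\infty/\sqrt2\leq|v|_*\leq\sqrt2\,|v|_\infty$. A finite subset of $(\C^*)^2$ is called \emph{$\rho$-interpolable} if, for every $\|\cdot\|$-ball $\calb\subset\R^2$ of radius $\rho$, every function on it is the restriction of a Laurent polynomial with exponents in $\calb$.

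\begin{lem}\label{lem_pair}
Let $j,j'\in J$ be distinct. Divide the members of $\calt$ with support contained in $J$ into two sets $\calt_0,\calt_1$. Assume that $\calt_0$ has width at most $s_0$, where $s_0\geq1$. Assume that the members of $\calt_1$ have support $J$, and that $\{(\sigma(j),\sigma(j'))\mid\sigma\in\calt_1\}$ is $\rho$-interpolable. Then every minimal standard point $\gamma\in\R^J$ for $\calt$ satisfies
\[
|(\gamma_j,\gamma_{j'})|_*\leq\rho+2Rs_0.
\]
\end{lem}

\begin{proof}
Put $\gamma'=(\gamma_j,\gamma_{j'})$ and $a=|\gamma'|_*$, and suppose that $a>\rho+2Rs_0$. Then $|\gamma|_\infty>Rs_0$. By Lemma \ref{lem_radius}, $\gamma$ has a witness $f$ for $\calt_0$ whose exponents $m$ satisfy $\|m\|\leq Rs_0$.

The set $\{m'\mid|\gamma'+B_2m'|_*\leq\rho\}$ is a $\|\cdot\|$-ball of radius $\rho$. Choose $u(w_j,w_{j'})$ with exponents $m'$ in this ball and with value $1$ on $\calt_1$. Then $f\cdot(1-u)\in\mathfrak a_J$. We have $e_\gamma(m')\leq(\rho^2-a^2)/2$ and $\|m'\|\leq a+\rho$. Hence
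\[
e_\gamma(m+m')\leq e_\gamma(m')+\|m\|\,\|m'\|\leq(a+\rho)\Bigl(Rs_0-\frac{a-\rho}2\Bigr)<0.
\]
So $f\cdot(1-u)$ is a witness for $\calt$, a contradiction.
\end{proof}

\section{Interpolation on sparse sets}\label{sec_sparse}

For $n\in\R^2$ we write $2^n=(2^{n_1},2^{n_2})$. Fix numbers $\lambda',\lambda$ with
\[
\frac{b+2}{b+1}<\lambda'<\lambda<\kappa .
\]
The inequality $\lambda<\kappa$ is what makes the following lemma useful.

\begin{lem}\label{lem_sparse}
There are $\eta>0$ and $\rho_0$ with the following property. Let $\rho\geq\rho_0$, and let $P\subset\Z^2$ be contained in a $|\cdot|_*$-ball of radius $\rho$. If $|P|\leq\eta\rho^2$, then $2^P=\{2^n\mid n\in P\}$ is $\lambda\rho$-interpolable.
\end{lem}

\begin{proof}
We take $\eta$ small and $\rho_0$ large. Suppose that the conclusion fails. Then there are a ball $\calb$ of radius $\lambda\rho$, a nonempty set $P_1\subset P$ and nonzero numbers $\xi_n$ such that $\sum_{n\in P_1}\xi_n2^{m\cdot n}=0$ for all $m\in\calb\cap\Z^2$.

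Take a nonzero polynomial of least degree vanishing on $2^{P_1}$. Its degree is at most $\sqrt{2|P|}\leq\sqrt{2\eta}\,\rho$. Write it as $GH$ with $G$ irreducible of degree $D\geq1$. The set $P_2=\{n\in P_1\mid H(2^n)\neq0\}$ is nonempty, and $2^{P_2}$ lies on the integral curve $C\subset\mathbb P^2$ defined by $G$. Let $\calb'$ be the ball of radius $\lambda'\rho$ concentric with $\calb$. As $\eta$ is small, $Hw^m$ has exponents in $\calb$ for $m\in\calb'$. So
\begin{equation}\label{eq_relation}
\sum_{n\in P_2}\xi_nH(2^n)\,2^{m\cdot n}=0\qquad\text{for all }m\in\calb'\cap\Z^2 .
\end{equation}

The ball $\calb'$ contains an integral translate of the triangle $\{m_1,m_2\geq0,\ m_1+m_2\leq T\}$ with $T=\lfloor\rho/2\rfloor$. Thus $2^{P_2}$ imposes dependent conditions on curves of degree $T$. Since these curves cut out a complete linear system on $C$, we get $H^1(C,\cali(T))\neq0$, where $\cali\subset\calo_C$ is the ideal of $2^{P_2}$. Duality gives a nonzero, hence injective, map $\cali(T)\to\calo_C(D-3)$. Comparing Euler characteristics, we find
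\begin{equation}\label{eq_many}
|P_2|\geq D(T-D+3)\geq D\rho/4 .
\end{equation}

\noindent{\bf Case 1}: $P_2$ is collinear.
Then $P_2\subset\{n_0+iv\mid i\in\Z,\ 0\leq i\leq2\rho/|v|_*\}$ for a primitive vector $v$, and $|v|_*\leq16$ by \eqref{eq_many}. By \eqref{eq_relation}, a nonzero polynomial in one variable of degree at most $2\rho/|v|_*$ vanishes at $2^{m\cdot v}$ for every $m\in\calb'\cap\Z^2$. On each line $m\cdot v=i$ with $i\in\Z$, the lattice points have bounded spacing. So $m\cdot v$ takes at least $2\lambda'\rho|v|_*-O(1)$ values. On the other hand, \eqref{eq_dual} gives $|v|_*^2\geq(b+1)/(b+2)>1/\lambda'$. For large $\rho$ the polynomial has too many roots.

\smallskip
\noindent{\bf Case 2}: $P_2$ is not collinear.
Let $0\neq v\in\Z^2$. If $C\cap(\C^*)^2$ were invariant under multiplication by $2^v$, it would be a coset of the one-dimensional subtorus containing $2^v$, and $P_2$ would be collinear. So by B\'ezout's theorem, at most $D^2$ points $n\in P_2$ satisfy $n+v\in P_2$.

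Put $M=200$. The set $P$ lies in a square of side $3\rho$. Cover it by a grid of half-open squares of side $M$, using at most $3\rho/M+2$ lines in each direction. Under $n\mapsto2^n$ these become rectangles and lines in $\R^2$, and each of the lines meets $C$ in at most $D$ points. A rectangle meeting $C$ either has a point of $C$ on its boundary or contains a connected component of $C\cap\R^2$ in its interior. A subset of $\R^2$ defined by polynomials of degree at most $D$ has at most $D(2D-1)$ connected components \cite[Theorem 2]{Mi}. Hence at most $8D(3\rho/M+2)+2D^2$ squares meet $P_2$.

A point $n\in P_2$ which is not alone in its square satisfies $n+v\in P_2$ for some $v\neq0$ with $|v|_\infty<M$. Altogether
\[
|P_2|\leq D\rho/8+16D+(4M^2+2)D^2 .
\]
Since $D\leq\sqrt{2\eta}\,\rho$, this contradicts \eqref{eq_many}.
\end{proof}

\section{Degeneration of theta functions}\label{sec_degeneration}

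Fix $k,b,d$, a rational number $x\in[1/2,1]$, and a positive integer $N$ with $Nx/(k+b)\in\Z$. Put $Q=xA$, so that $NQ$ is an integral matrix. We write $\ee(z)=\exp(2\pi\sqrt{-1}z)$.

For $\Omega$ in the Siegel upper half-space $\mathfrak H_g$, let $\Lambda=\Z^g\Omega+\Z^g\Delta$, where $\Delta=\diag(1,\dots,1,d)$. The varieties $X=\C^g/\Lambda$ with their natural polarizations $l$ are all the polarized abelian varieties of type $(1,\dots,1,d)$. We represent points of $X^k$ by $k\times g$ matrices $Y$, and identify $\mu_N$ with the projection $\C^{k\times g}/N\Lambda^k\to\C^{k\times g}/\Lambda^k$. The theta functions
\[
\sum_{U\in U_0+N\Z^{k\times g}}\ee\bigl(\tfrac12\tr({}^tUQU\Omega)+\tr({}^tUQY)\bigr),\qquad U_0\in(NQ)^{-1}\Z^{k\times g}\Delta^{-1}/N\Z^{k\times g},
\]
form a basis of the space $\Theta(\Omega)$ of sections of a line bundle $\call$ of class $\mu_N^*(Q\otimes l)$ (see \cite[Chapters 3 and 8]{BL}).

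Let $\calz$ be a configuration on a free abelian group $\Gamma$ of finite rank. A \emph{realization} of $\calz$ in dimension $g$ is a triple $(\Omega,\phi,\zeta)$. Here $\Omega\in\mathfrak H_g$, $\zeta\in\C^{k\times g}$, and $\phi:\Gamma\to\C^g$ is a homomorphism which embeds each vertex set in $X$. We then let $Z\subset X^k$ be the arrangement of $\calz$ translated by $\zeta$. Varying $\zeta$ amounts to varying $\call$ in its class.

We say that $\calz$ is \emph{good in dimension $g$} if
\begin{equation}\label{eq_good}
H^i(\mu_N^*\cali_Z\otimes\call)=0\qquad\text{for all }i>0
\end{equation}
for some realization. The realizations form a connected complex manifold, over which the arrangements form a flat family. By semicontinuity, \eqref{eq_good} then holds for a general realization, that is, outside a proper closed analytic subset.

By Lemma \ref{lem_filtration} and the identity $\det Q_{J^c}=\det Q\cdot\det(x^{-1}B_J)$, the Euler characteristic of $\mu_N^*\cali_Z\otimes\call$ is
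\begin{equation}\label{eq_chi}
\chi_g(\calz)=\det(N^2Q)^g\sum_{J\subset[k]}d^{\,k-|J|}\det(x^{-1}B_J)^g\sum_{\sigma\in\Gamma^J}c_\calz(\sigma).
\end{equation}

A \emph{move} consists of a free abelian group $\bar\Gamma$ of finite rank and homomorphisms
\[
\pi:\Gamma\to\bar\Gamma,\qquad\psi:\Gamma\to\C^*,\qquad t:\bar\Gamma\to\Q
\]
such that $(\pi,\psi)$ is injective. For a face $\bar\sigma:J\to\bar\Gamma$, consider the configuration
\[
\calt(\bar\sigma)=\{\psi\sigma\mid\sigma\in\calz,\ \pi\sigma\text{ is a restriction of }\bar\sigma\}
\]
on $\C^*$. Let $\alpha\in\R^k$ be generic. We call a face $(\bar\sigma,n):J\to\Gamma'=\bar\Gamma\oplus\Z$ \emph{standard} if the point
\begin{equation}\label{eq_position}
\gamma=x(n+\alpha_J-t\bar\sigma)\in\R^J
\end{equation}
is standard for $\calt(\bar\sigma)$. The ideal $\mathfrak a_I$ of $\calt(\bar\sigma)$ depends only on $\bar\sigma|_I$. So extensions of standard faces are standard.

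Let $\calz_\alpha$ be the set of minimal standard faces. If $(\bar\sigma,n)\in\calz_\alpha$, then
\begin{equation}\label{eq_cover}
\text{each $j\in J$ lies in the support of a member of $\calt(\bar\sigma)$,}
\end{equation}
since otherwise a witness for $\gamma_{J\setminus\{j\}}$ would be a witness for $\gamma$. Together with Lemma \ref{lem_radius}, this shows that $\calz_\alpha$ is finite. It is thus a configuration on $\Gamma'$. We call the $\calz_\alpha$ the \emph{successors} of $\calz$ under the move.

\begin{prop}\label{prop_step}
Let $g\geq2$ and fix a move. Assume that
\begin{enumerate}
\item[(a)] every successor of $\calz$ is good in dimension $g-1$;
\item[(b)] $H^i(\mu_N^*\calo_Z\otimes\call)=0$ for $i>0$ and a general realization of $\calz$ in dimension $g$.
\end{enumerate}
Then $\calz$ is good in dimension $g$.
\end{prop}

\begin{proof}
By (b), the groups in \eqref{eq_good} vanish for $i\geq2$ and a general realization. So it suffices to find one realization with $h^0(\mu_N^*\cali_Z\otimes\call)\leq\chi_g(\calz)$.

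Fix a generic $\alpha$, and put $\mathsf M=(NQ)^{-1}\Z^k$. This lattice contains $\Z^k$ and $x^{-1}B\Z^k$. For $\delta\in\mathsf M$ and $u\in\Z^k$, the configuration $\calz_{\alpha+\delta+u}$ is obtained from $\calz_{\alpha+\delta}$ by the shift $n\mapsto n-u$.

\begin{claim}\label{claim_chi}
$\sum_{\delta\in\mathsf M/N\Z^k}\chi_{g-1}(\calz_{\alpha+\delta})=\chi_g(\calz)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_chi}]
Fix $\bar\sigma:J\to\bar\Gamma$, and let $\mathsf M_J$ be the projection of $\mathsf M$ to $\Q^J$. The group $\mathsf M/N\Z^k$ has order $\det(N^2Q)$ and surjects onto $\mathsf M_J/\Z^J$. Hence
\[
\sum_{\delta\in\mathsf M/N\Z^k}\ \sum_{n\in\Z^J}c_{\calz_{\alpha+\delta}}(\bar\sigma,n)=\frac{\det(N^2Q)}{[\mathsf M_J:\Z^J]}\sum_{u\in\mathsf M_J}c^*_{\calt(\bar\sigma)}\bigl(x(u+\alpha_J-t\bar\sigma)\bigr).
\]
By Lemma \ref{lem_count} and the injectivity of $(\pi,\psi)$, each coset of $x^{-1}B_J\Z^J$ in $\mathsf M_J$ contributes $\sum_{\pi\sigma=\bar\sigma}c_\calz(\sigma)$ to the last sum. So the right-hand side equals
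\[
\det(N^2Q)\det(x^{-1}B_J)\sum_{\pi\sigma=\bar\sigma}c_\calz(\sigma).
\]
The claim now follows from \eqref{eq_chi}.
\end{proof}

Choose very general $\Omega'\in\mathfrak H_{g-1}$, $\phi':\Gamma'\to\C^{g-1}$ and $\zeta'\in\C^{k\times(g-1)}$. Then $\phi'$ is injective modulo the lattice $\Lambda'$ of $\Omega'$. Let $a=\phi'(0,1)$, a row vector. For $\delta\in\mathsf M$, consider the realization $(\Omega',\phi',\zeta'+\delta a)$ of $\calz_{\alpha+\delta}$. Its arrangement depends only on $\delta$ modulo $\Z^k$. Let $V_\delta\subset\Theta(\Omega')$ be the space of functions vanishing on the preimage of this arrangement. By (a),
\[
\dim V_\delta=\chi_{g-1}(\calz_{\alpha+\delta}).
\]

Lift $\psi$ to a homomorphism $\tilde\psi:\Gamma\to\C$ with $\ee\circ\tilde\psi=\psi$. For purely imaginary $\tau$ with large imaginary part, put
\[
\Omega=\begin{pmatrix}\tau&a\\{}^ta&\Omega'\end{pmatrix},\qquad\phi(\nu)=\bigl(\tilde\psi(\nu)-t(\pi\nu)\tau,\ \phi'(\pi\nu,0)\bigr),\qquad\zeta=(\alpha\tau,\zeta').
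\]
This is a realization of $\calz$. Indeed, suppose that $\phi(\nu)\in\Lambda$, and let $i$ be the coefficient of the period $(\tau,a)$. Then $\phi'(\pi\nu,-i)\in\Lambda'$, so $\pi\nu=0$ and $i=0$. It follows that $\tilde\psi(\nu)\in\Z$, and so $\nu=0$.

Write $Y=(z,y)$ with $z\in\C^k$. Sorting the terms of the theta series by the first column $\delta$ of $U$, we see that the elements of $\Theta(\Omega)$ are the functions
\begin{equation}\label{eq_expansion}
f(z,y)=\sum_{\delta\in\mathsf M}\ee\bigl(\tfrac12Q[\delta]\tau+{}^t\delta Qz\bigr)F_\delta(y+\delta a),
\end{equation}
where $F_\delta\in\Theta(\Omega')$ depends only on $\delta$ modulo $N\Z^k$. This identifies $\Theta(\Omega)$ with the fixed vector space $\bigoplus_{\delta\in\mathsf M/N\Z^k}\Theta(\Omega')$. Let $V^\tau$ be the subspace corresponding to $H^0(\mu_N^*\cali_Z\otimes\call)$.

\begin{claim}\label{claim_limit}
If $F^\tau\in V^\tau$ converges to $F$ along a sequence with $\operatorname{Im}\tau\to\infty$, then $F\in\bigoplus_\delta V_\delta$.
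\end{claim}

\begin{proof}[Proof of Claim \ref{claim_limit}]
Fix $\delta\in\mathsf M$ and $(\bar\sigma,n)\in\calz_{\alpha+\delta}$ with support $J$. Put $r=n+\alpha_J-t\bar\sigma$ and $\gamma=x(r+\delta_J)$. Let $y$ be any matrix whose rows satisfy
\[
y_j=\zeta'_j+\phi'(\bar\sigma(j),n_j)+\omega_j,\qquad\omega_j\in\Lambda',\quad j\in J.
\]
We must show that $F_\delta(y+\delta a)=0$.

Choose $\omega'\in\C^J$, independent of $\tau$, with $(\omega'_j,\omega_j)\in\Lambda$. Let $f$ correspond to $F^\tau$, and consider $f(r\tau+\omega'+v,y)$ as a function of $v\in\C^k$. Suppose that $\sigma\in\calz$, that $\pi\sigma=\bar\sigma|_I$, and that $\ee(v_j)=\psi(\sigma(j))$ for $j\in I$. For $j\in I$, the $j$-th row of the argument differs from $\zeta_j+\phi(\sigma(j))$ by
\[
n_j(\tau,a)+(\omega'_j,\omega_j)+\bigl(v_j-\tilde\psi(\sigma(j)),0\bigr)\in\Lambda .
\]
So our function vanishes whenever $w=(\ee(v_j))_{j\in J}$ is forbidden for $\calt(\bar\sigma)$.

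This condition on $v$ is invariant under translation by $u\in\Z^J\times\R^{J^c}$. Average the translates of the function against the character $\ee(-{}^t\delta Qu)$ of $(\Z^J\times\R^{J^c})/N\Z^k$. Only the terms of \eqref{eq_expansion} with index $\delta_m=\delta+Q^{-1}m$, $m\in\Z^J$, survive. Removing a common nonzero factor, we find that
\begin{equation}\label{eq_Laurent}
\sum_{m\in\Z^J}\ee\bigl(x^{-1}e_\gamma(m)\tau+m\cdot\omega'\bigr)\,F^\tau_{\delta_m}(y+\delta_ma)\,w^m=0
\end{equation}
for all forbidden $w\in(\C^*)^J$.

Since $\gamma$ is standard, the function $1$ on the set of forbidden points is not a linear combination of the finitely many monomials $w^m$ with $e_\gamma(m)<0$. Hence there is a finite linear combination $\xi$ of evaluations at forbidden points which kills these monomials and has $\xi(1)=1$. It does not depend on $\tau$. As $\gamma$ is generic, applying $\xi$ to \eqref{eq_Laurent} gives
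\[
F^\tau_\delta(y+\delta a)=-\sum_{e_\gamma(m)>0}\ee\bigl(x^{-1}e_\gamma(m)\tau\bigr)\cdot\ee(m\cdot\omega')\,F^\tau_{\delta_m}(y+\delta_ma)\,\xi(w^m).
\]
The $F^\tau_{\delta_m}$ lie in a bounded subset of $\Theta(\Omega')$. So the product of the last three factors is bounded by $C\exp(C|m|^2)$, with $C$ independent of $\tau$. Moreover $e_\gamma(m)\geq|m|^2/4$ for almost all $m$. By dominated convergence, the right-hand side tends to $0$.
\end{proof}

If $\dim V^\tau>\sum_\delta\dim V_\delta$, then $V^\tau$ contains a unit vector orthogonal to $\bigoplus_\delta V_\delta$ for a fixed Hermitian metric. By Claim \ref{claim_limit} and compactness, this cannot happen for arbitrarily large $\operatorname{Im}\tau$. Claim \ref{claim_chi} then gives $\dim V^\tau\leq\chi_g(\calz)$, as required.
\end{proof}

\section{Growth of configurations}\label{sec_growth}

From now on $x^{-1}=1+\ep/3$ for a rational number $0<\ep\leq1$, and $\kappa_\ep=\kappa+\ep$. Note that $\kappa/x<\kappa_\ep$. We use two moves.

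\smallskip
\noindent{\bf Gathering.} Take $\bar\Gamma=0$, and let $\psi$ send a basis of $\Gamma$ to numbers which are algebraically independent over $\Q$. The successors are configurations on $\Z$.

\smallskip
\noindent{\bf Spreading.} Here $\Gamma=\Z^i$ with $i\geq1$, and $\last:\Gamma\to\Z$ is the last coordinate. Take $\pi=\mathrm{id}$, $\psi=1$ and $t=\kappa_\ep\cdot\last$. The successors are configurations on $\Z^{i+1}$.

\smallskip
For a spreading, each $\calt(\sigma)$ has width at most one. Let $(\sigma,n)\in\calz_\alpha$ and put $u=n+\alpha_J-\kappa_\ep\last(\sigma)$. Lemma \ref{lem_radius} gives $|u|_\infty\leq2R$. So there are at most $5R$ possible values of $n_j$ for each value of $\sigma(j)$, and the width is multiplied by at most $5R$.

If $\sigma\in\calz$, we call $(\sigma,n)$ a \emph{child} of $\sigma$. In this case Example \ref{ex_standard} (2) gives
\begin{equation}\label{eq_child}
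|u_j|\leq\frac{\kappa}{2x}<\frac{\kappa_\ep}2,\qquad|u_j-u_{j'}|\leq\frac1x .
\end{equation}
In particular, for children $n_j$ determines $\last(\sigma(j))$. If $\sigma\notin\calz$, then by \eqref{eq_cover} each $\sigma(j)$ is the value at $j$ of a member of $\calz$ of smaller order.

The next lemma says that iterated children are sparse. Put $\theta=1-(b+1)^{-2}$. In the rest of this section, constants implied by $O(\cdot)$ depend only on $k$, $b$ and the integer $h$.

\begin{lem}\label{lem_children}
Let $h\geq1$, $1\leq\rho\leq1/\ep$ and $\alpha^{(1)},\dots,\alpha^{(h)}\in\R^2$. Consider the sequences $\nu^{(0)},\dots,\nu^{(h)}\in\Z^2$ such that $\nu^{(0)}$ lies in a given $|\cdot|_*$-ball of radius $\rho$ and each $u^{(i)}=\nu^{(i)}+\alpha^{(i)}-\kappa_\ep\nu^{(i-1)}$ satisfies \eqref{eq_child}. Their number is at most $9\theta^h(\kappa^h\rho)^2+O(\rho)$.
\end{lem}

\begin{proof}
Cover the ball by at most $(3\rho/b^h+2)^2$ squares $v+[0,b^h)^2$ with $v\in b^h\Z^2$. Define the \emph{digits} of a sequence by
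\[
D_i=b\nu^{(i)}-(b+1)\nu^{(i-1)}=bu^{(i)}-b\alpha^{(i)}+b\ep\nu^{(i-1)}\in\Z^2\qquad(1\leq i\leq h).
\]
They determine $b^h\nu^{(h)}-(b+1)^h\nu^{(0)}$, and hence $\nu^{(0)}$ modulo $b^h$. So a sequence starting in a given square is determined by its digits.

Let $f$ be one of the forms $u_1$, $u_2$, $u_1-u_2$, and let $\ell_f$ be $b+1$, $b+1$, $2b$ respectively. By \eqref{eq_child}, $|f(bu^{(i)})|\leq\ell_f/2+O(\ep)$. For a sequence starting in the square with corner $v$, we have $\nu^{(i-1)}=\kappa_\ep^{i-1}v+c_i+O(1)$, where $c_i$ is independent of the square. So the integer $f(D_i)$ lies within $O(\ep)$ of an interval $[a,a+\ell_f]$, where
\[
a=b\ep\kappa_\ep^{i-1}f(v)+c_{i,f}
\]
and $c_{i,f}$ is independent of the square. This leaves only $\ell_f$ consecutive values for $f(D_i)$, unless $a$ is within $O(\ep)$ of an integer. Call the square \emph{exceptional} if the latter happens for some $i$ and $f$.

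As the square varies, $a$ ranges over an interval of length $O(\ep\rho)=O(1)$, and its distinct values are at least $\ep$ apart. So for each $i$ and $f$ only $O(1)$ values of $f(v)$ are exceptional. There are therefore $O(\rho)$ exceptional squares, and $O(1)$ sequences start in each.

For any other square, each coordinate of $D_i$ is confined to $b+1$ consecutive values. The differences of such values fill $2b+1$ integers, of which only $2b$ are allowed. So $D_i$ has at most $(b+1)^2-1=\theta\kappa^2b^2$ possible values, and at most $(\theta\kappa^2b^2)^h$ sequences start in the square.
\end{proof}

Fix $h$ with $10\,\theta^h\leq\eta$, where $\eta$ is given by Lemma \ref{lem_sparse}. A \emph{cycle} is a sequence of $h$ spreadings followed by one gathering.

Let $K,\rho\geq1$ and put $\rho_r=K^{r-1}\rho$. A configuration on $\Z$ is \emph{$(K,\rho)$-bounded} if there is $c\in\R^k$ such that
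\begin{itemize}
\item $|\sigma(j)-c_j|\leq\rho$ for each member $\sigma$ with support $\{j\}$;
\item $|(\sigma(j)-c_j,\sigma(j')-c_{j'})|_*\leq\rho_r$ for each member $\sigma$ of order $r\geq2$ and all $j\neq j'$ in its support.
\end{itemize}
The members of order at most $r$ then form a configuration of width at most $4\rho_r$.

\begin{prop}\label{prop_cycle}
There are constants $K,C_0\geq1$, depending only on $k$ and $b$, with the following property. Let $\calz$ be $(K,\rho)$-bounded with $\ep K^{k-1}\rho\leq1$. Then every configuration obtained from $\calz$ by taking successors along a cycle is $(K,\kappa^{h+1}\rho+C_0)$-bounded.
\end{prop}

\begin{proof}
Let $\calz=\calz^{(0)},\dots,\calz^{(h)}$ be the configurations produced by the spreadings, and let $\calz'=(\calz^{(h)})_\alpha$ be the final one. We check the bounds for $\calz'$ with $c=-\alpha$. A \emph{descendant} is a member of $\calz^{(i)}$ obtained from a member of $\calz$ by taking a child $i$ times. Since $\ep\rho_r\leq1$, we have $\kappa_\ep^h\rho_r=\kappa^h\rho_r+O(1)$ and $\rho_r/x=\rho_r+O(1)$. No implied constant below depends on $K$.

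Every member of $\calz^{(h)}$ with support $\{j\}$ is a descendant. By \eqref{eq_child} it is determined by its last coordinate, which lies in an interval of length $2\kappa^h\rho+O(1)$. By Example \ref{ex_standard} (1), the members $n$ of $\calz'$ with support $\{j\}$ satisfy $|n_j+\alpha_j|\leq\kappa^{h+1}\rho+O(1)$. This determines $C_0$.

Now let $|J|=r\geq2$, and let $j\neq j'$ be in $J$. Let $\calr_i$ be the set of members of $\calz^{(i)}$ of order at most $r$, with the descendants of order $r$ removed. The width of $\calr_0$ is at most $4\rho_{r-1}$. If $(\sigma,n)\in\calr_{i+1}$, then either $\sigma\in\calr_i$ or $(\sigma,n)$ is not a child. In both cases the values of $\sigma$ lie in the vertex sets of $\calr_i$. Hence $\calr_h$ has width at most $4(5R)^h\rho_{r-1}$.

Next consider the set $\tilde P$ of pairs $(\sigma(j),\sigma(j'))$, where $\sigma\in\calz^{(h)}$ runs over the descendants with support $J$. These pairs are sequences as in Lemma \ref{lem_children}, with radius $\rho_r$. By \eqref{eq_child}, taking last coordinates maps $\tilde P$ bijectively onto a set $P\subset\Z^2$. This set lies in a $|\cdot|_*$-ball of radius $\rho'$, where $\kappa^h\rho_r\leq\rho'\leq\kappa^h\rho_r+O(1)$. If $K$ is large, so is $\rho_r$. Then $\rho'\geq\rho_0$, and Lemma \ref{lem_children} gives $|P|\leq\eta\rho'^2$. By Lemma \ref{lem_sparse}, $2^P$ is $\lambda\rho'$-interpolable.

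It follows that $\psi(\tilde P)$ is $\lambda\rho'$-interpolable, where $\psi$ is the character used in the gathering. Indeed, the minors of each interpolation matrix are Laurent polynomials over $\Z$ in the values of $\psi$ on a basis. A minor which is nonzero for the character $2^{\last}$ is therefore nonzero for $\psi$.

Apply Lemma \ref{lem_pair}, with $\calt_1$ coming from the descendants with support $J$ and $\calt_0$ from $\calr_h$. Every member $n$ of $\calz'$ with support $J$ satisfies
\[
|(n_j+\alpha_j,n_{j'}+\alpha_{j'})|_*\leq x^{-1}\bigl(\lambda\rho'+O(\rho_{r-1})\bigr)\leq\bigl(\lambda\kappa^h+O(1/K)\bigr)\rho_r .
\]
Since $\lambda<\kappa$, this is at most $\kappa^{h+1}\rho_r$ for large $K$.
\end{proof}

\section{Syzygies of general abelian varieties of type $(1,\dots,1,d)$}\label{sec_proof}

\begin{prop}\label{prop_good}
For $k,b\geq1$ there is a constant $C(k,b)$ with the following property. Let $g,s\geq1$, $d\geq C(k,b)\,s\kappa^g$ and $0<\ep\leq1/d$. Then every configuration $\calz$ of width at most $s$ is good in dimension $g$, for $x^{-1}=1+\ep/3$ and any $N$ as in Section \ref{sec_degeneration}.
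\end{prop}

\begin{proof}
We use induction on $k$, for all $b$ at once. Starting from $\calz$, perform one gathering and then repeat cycles, stopping after $g-1$ moves in total. Consider all possible choices of successors.

After the first gathering the configuration is $(K,3Rs)$-bounded by Lemma \ref{lem_radius}. The sequence defined by $\rho^{(0)}=3Rs$ and $\rho^{(i+1)}=\kappa^{h+1}\rho^{(i)}+C_0$ satisfies $\rho^{(i)}\leq C_1s\kappa^{(h+1)i}$, with $C_1$ depending only on $k,b$. If $C(k,b)\geq K^{k-1}C_1$, then $\ep K^{k-1}\rho^{(i)}\leq1$ whenever $(h+1)i\leq g$. So Proposition \ref{prop_cycle} applies to every completed cycle. Within a cycle, each spreading multiplies the width by at most $5R$. Hence there is $C_2$, depending only on $k,b$, such that every configuration obtained after $i\leq g-1$ moves has width at most $C_2s\kappa^i$.

We show by descending induction on $i$ that these configurations are good in dimension $g-i$, provided that $C(k,b)$ is large.

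For $i=g-1$ the variety $X$ is an elliptic curve and $\deg l=d$. Each $\mu_N^*\calg_\sigma\otimes\call$ is a direct sum of line bundles on translates of $X^{J^c}$, of class
\[
N^2\bigl(xA_{J^c}-d^{-1}\diag(|S_j|)_{j\in J^c}\bigr)\otimes l .
\]
This class is ample once $C(k,b)>2(k+b)C_2/b$. So \eqref{eq_good} follows from Lemma \ref{lem_filtration}.

For $i<g-1$ we apply Proposition \ref{prop_step}, and only (b) needs proof. By Lemma \ref{lem_filtration}, it suffices to treat $\calg_\sigma$ for a face with support $J\neq\emptyset$. If $J=[k]$, this sheaf has finite support. Otherwise put $k'=k-|J|$ and $b'=b+|J|$. Then $\calg_\sigma$ is the ideal sheaf on $X_\sigma\simeq X^{k'}$ of a configuration of faces of order one, of width at most $C_2s\kappa^i$. The class $Q\otimes l$ restricts to $xA_{k',b'}\otimes l$. A general line bundle in the class of $\call$ restricts to a general one on each component of $\mu_N^{-1}(X_\sigma)$. Since $1+1/b'\leq\kappa$, the induction hypothesis gives the required vanishing once $C(k,b)\geq C_2\,C(k',b')$.
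\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $n=k+b$ and $x_0=(1+1/(3d))^{-1}$. Choose $C$ so that $C\geq C(i,n-i)$ for $1\leq i\leq k$, and $C\kappa^g\geq g+1$ for all $g$. A general $L$ is then basepoint free by \cite[Proposition 2]{DHS}. The conclusion is a Zariski open condition on $(X,L)$, because $\Pic^0(X)$ is proper. So we may take $(X,L)$ very general.

Let $\calf_i=\cali_o^{\boxtimes i}$ on $X^i$, where $o$ is the origin, and let $\xi_i=A_{i,n-i}\otimes l$. We show by induction on $i\leq k$ that $\calf_i\langle x'\xi_i\rangle$ is IT(0) for every rational $x'\in(x_0,1]$. The case $i=0$ is trivial. Take a rational $x\in(x_0,x')$. By Lemma \ref{lem_filtration} and the induction hypothesis, $(\calo/\calf_i)\langle x\xi_i\rangle$ is IT(0). So $\mu_N^*\calf_i\otimes\call$ has no cohomology in degrees at least $2$, for every $\call$ of class $N^2x\xi_i$. Its $H^1$ vanishes for general $\call$ by Proposition \ref{prop_good} with $\Gamma=0$ and $s=1$. Thus $\calf_i\langle x\xi_i\rangle$ is GV, and $\calf_i\langle x'\xi_i\rangle$ is IT(0) by Theorem \ref{thm_JP}.

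In particular $\calf_k\langle A\otimes l\rangle$ is IT(0). On $X^{k+1}$, with coordinates $z_0,\dots,z_k$, consider
\[
\mathcal H=(L^b\boxtimes L\boxtimes\dots\boxtimes L)\otimes\bigotimes_{j=1}^k\cali_{\{z_j=z_0\}} .
\]
Define an isogeny $X\times X^k\to X^{k+1}$ by $z_0=z-\sum_jy_j$ and $z_j=z_0+ny_j$. As quadratic forms,
\[
bz_0^2+z_1^2+\dots+z_k^2=nz^2+n^2A[y].
\]
So $\mathcal H$ pulls back to the external product of an ample line bundle on $X$ and $\mu_n^*\calf_k\otimes\call$, with $\call$ of class $n^2A\otimes l$. This pullback is IT(0), and hence so is $\mathcal H$. By the K\"unneth formula over the first factor, the derived direct image of $\mathcal H$ under $z_0$ is $M_L^{\otimes k}\otimes L^b$. Therefore this bundle is IT(0).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_Np} and \ref{thm_Kpq}]
(1) Apply Theorem \ref{thm_main} with $b=q-1$ and $k=1,\dots,p+1$. By Theorem \ref{thm_JP}, the bundle $M_L^{\otimes(i+1)}\otimes L^{j-1}$ is IT(0) for all $0\leq i\leq p$ and $j\geq q$. So is its direct summand $\bigwedge^{i+1}M_L\otimes L^{j-1}$, and hence $K_{i,j}(X;L)=0$. The case $q=2$ is $(N_p)$.

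(2) Since $h^0(L^j)=j^gd$ for $j\geq1$, the complex \eqref{eq_Koszul} gives
\[
\dim K_{p,q}(X;L)\geq d\left(\binom dpq^g-\binom d{p+1}(q-1)^g-\binom d{p-1}(q+1)^g\right).
\]
Write $d=c\kappa^g$ with $c$ in a fixed compact subset of $(0,\infty)$. As $(q+1)/q<\kappa$, the right-hand side is
\[
\frac{d^{p+1}q^g}{p!}\left(1-\frac c{p+1}+o(1)\right)\qquad(g\to\infty),
\]
uniformly in $c$. This proves Theorem \ref{thm_Kpq} (2).

For $q=2$, the kernel of the first map in \eqref{eq_Koszul} contains $\bigwedge^{p+2}V$. So we may add $\binom d{p+2}$ to the lower bound, and the last bracket becomes $1-c/(p+2)+o(1)$. This proves Theorem \ref{thm_Np} (2) for $d\geq2^g$. For $d<2^g$ already $(N_0)$ fails, since $d(d+1)/2<2^gd$.
\end{proof}

\begin{rem}\label{rem_final}
We close with a comparison to other work and with what remains open here.

(1) The bounds for $(N_p)$ in \cite[Corollary B]{LPP} and \cite[Theorem 1.6]{Ji} are $\frac{(4g)^g}{2g!}(p+2)^g$ and $\frac{g^g}{g!}(p+2)^g$. Both papers also treat other types, as does the projective normality theorem of \cite{It3}. For surfaces, the threshold $\beta(l)$ of a very general polarization is determined in \cite{Ro}, \cite{It4}. For fixed $p\geq1$, Theorem \ref{thm_Np} improves Theorem \ref{thm_Ito} by a factor of order $(1+p/2)^g$.

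(2) By \cite[Proposition 2.5]{It2}, $K_{p,q}(X;L)$ vanishes if $\beta(l)<(q-1)/(p+q)$. This hypothesis forces $d>((p+q)/(q-1))^g$. In Theorem \ref{thm_Kpq} the base of the exponential does not depend on $p$.

(3) We have not tried to optimize $C_p$, and we claim no improvement of Theorem \ref{thm_Ito} when $g$ is small compared with $p$. Theorem \ref{thm_Np} (2) shows that $C_p\geq p+2$. Our argument does not decide whether $d\geq(p+2+o(1))2^g$ suffices as $g\to\infty$.
\end{rem}

\end{document}
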